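\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\newtheorem{prob}{Problem}
\newcommand{\dtime}{d_{\mathrm{time}}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}

\title{Tight Bounds for Locating Many Elevators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle
\sloppy

\begin{abstract}
An {\em elevator} is a point of the plane at which one can change floors. Given $n$ sources on one floor and $n$ destinations on another, we want to locate $k$ elevators so that the longest trip is as short as possible. Cardinal, Collette, Hurtado, Langerman and Palop solved the case $k=1$. As a step towards the general problem, they evaluated a given set of $k$ elevators in $O(kn\log^{k-1}n)$ time. We determine the complexity of the general problem under the Exponential Time Hypothesis. For every $k$, a $(1+\eps)$-approximate location can be found in time $O(n)+2^{O(\eps^{-1/2}\log(1/\eps))}$, and the exponent $1/2$ is optimal. An exact location can be found in time $n^{O(k)}$, and time $f(k)n^{o(k)}$ is impossible. Thus the problem is harder to solve exactly than planar $k$-center, but easier to approximate. We also evaluate $k$ given elevators in $O(kn\log(kn))$ expected time, removing the exponential dependence on $k$. Finally, we consider $k$ {\em moving walkways}. They can be evaluated within the same bound up to logarithmic factors, and their location has a linear-time approximation scheme for each fixed speed. When the speed is part of the input, approximation within a factor $1.4$ is NP-hard.
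\end{abstract}

\section{Introduction}

In classical facility location, customers travel {\em to} the facilities. For the planar $k$-center problem the resulting complexity is well understood. The problem can be solved in time $n^{O(\sqrt k)}$~\cite{AP02}, this is optimal under the Exponential Time Hypothesis (ETH)~\cite{Blank26}, and approximation within a factor $1.82$ is NP-hard~\cite{FG88}.

Much less is known about facilities that customers travel {\em through}. Such facilities define time distances, which have been studied mainly for a given network~\cite{AAP04,BC12} or for one or two devices to be located~\cite{Ahn09,DKPV}. Cardinal, Collette, Hurtado, Langerman and Palop~\cite{CCHLP} introduced three basic devices: moving walkways, escalators and elevators. They gave algorithms for locating a single device so as to minimize the largest travel time, called the travel time diameter. Their paper closes with an algorithm that evaluates $k$ given elevators, offered as a first step towards locating them.\\

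This paper treats the location of an arbitrary number of devices. For elevators we obtain upper and lower bounds with matching exponents, for both exact and approximate location.

Section~\ref{sec:diam} deals with evaluation. We compute the travel time diameter of $n$ points in $O(kn\log(kn))$ expected time for $k$ elevators or escalators, and in $O(kn\log^{O(1)}(kn))$ expected time for $k$ moving walkways.

Section~\ref{sec:loc} gives an $n^{O(k)}$ exact algorithm for locating $k$ elevators. It also gives a $(1+\eps)$-approximation in time $O(n)+2^{O(\eps^{-1/2}\log(1/\eps))}$, whatever the value of $k$.

Section~\ref{sec:lb} contains the main results, which show that both location algorithms are essentially optimal. Under ETH there is no exact algorithm with running time $f(k)n^{o(k)}$, and no approximation scheme with running time $2^{O(\eps^{-c})}n^{O(1)}$ for any $c<1/2$.

Section~\ref{sec:walk} discusses the location of $k$ escalators and of $k$ moving walkways.

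\paragraph{Related works.}
We know of no earlier algorithm or lower bound specific to the location of $k$ elevators. The problem is a continuous planar version of the multiple allocation hub center problem, which has been studied on graphs~\cite{BMP22}.

The $O(kn\log^{k-1}n)$ evaluation algorithm of~\cite{CCHLP} uses dominance searching in dimension about $k$, as do diameter algorithms for graphs of small treewidth~\cite{CK09,BHM20}. For such graphs, subquadratic algorithms need an exponential dependence on $k$ unless the Strong ETH fails~\cite{AVW16}. We avoid it by exploiting the plane. The plan of preprocessing fixed sites for queries with varying additive weights is taken from Cabello's algorithm for the diameter of planar graphs~\cite{Cab19}. For axis-parallel roads in the $L_1$ plane, bounds comparable to ours follow from the farthest Voronoi diagrams of Bae and Chwa~\cite{BC12}.

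Our lower bounds pass through the problem of stabbing segments with lines. Covering points with lines is NP-hard~\cite{MT82}, and stabbing squares with $k$ lines and clustering points around $k$ lines are W[1]-hard~\cite{GKRW,Bentert26}. The encoding of a vertex by a pair of lines in Section~\ref{sec:lbk} is in the spirit of the last two papers. The use of a routing network to give a formula a regular structure is standard, see for instance~\cite{PS94}.

\section{Travel time diameter}
\label{sec:diam}

We write $d$ for the Euclidean distance and $(x,z)$ for the coordinates of a point. Algorithms run on a real RAM with the floor function, on which algebraic subproblems of constant size take constant time.

We recall the three models of~\cite{CCHLP}, now with $k$ devices. For elevators and escalators we are given a set $R$ of red sources and a set $B$ of blue destinations, with at most $n$ points each. Every trip uses exactly one device. The trip from $r$ to $b$ takes time $d(r,e)+d(e,b)$ through an {\em elevator} $e$, and time $d(r,e)+d(e,e')/v+d(e',b)$ through an {\em escalator} $(e,e')$ of speed $v>1$. A {\em moving walkway} is a pair of points between which one can travel at speed $v$ in either direction. Here we are given a single set $P$ of $n$ points, and a trip may combine walking at unit speed with any number of walkways. In all cases $\dtime(s,t)$ is the duration of a quickest trip.

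\begin{prob}\label{p:diam}
Given $k$ devices, compute the travel time diameter, that is, the maximum of $\dtime$ over $R\times B$ (for elevators and escalators) or over $P\times P$ (for walkways).
\end{prob}

The region reachable from a source in a given time is a union of disks. For elevators and escalators their centers do not depend on the source, and for walkways only one center does.

\begin{lemma}\label{l:cover}
Let $B$ be a set of $n$ points, and let $c_1,\dots,c_k$ be fixed centers.
\begin{enumerate}
\item[(a)] After $O(kn\log n)$ preprocessing time, we can decide for any radii $\rho_1,\dots,\rho_k$, in time $O(k\log(kn))$, whether the closed disks with centers $c_i$ and radii $\rho_i$ cover $B$.
\item[(b)] With $O(kn\log^4n)$ preprocessing time and $O(k\log^4(kn))$ query time, the query may include one more disk, with an arbitrary center $s$.
\end{enumerate}
\end{lemma}
\begin{proof}
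The boundary of the union of the disks has $O(k)$ arcs and can be computed in $O(k\log k)$ time~\cite{IIM85}. Cut the arcs into $x$-monotone pieces and draw vertical walls from their endpoints. A sweep then partitions the complement of the union into $O(k)$ open vertical segments and $O(k)$ cells of the form
$$\{(x,z):x\in I,\ f(x)<z<g(x)\}.$$
Here $I$ is an open interval, $f$ is $-\infty$ or part of an upper semicircle, and $g$ is $+\infty$ or part of a lower semicircle. We must check that none of these pieces contains a point of $B$. The segments are handled by binary search in the lexicographic order of $B$.

(a) Call a point $t\in B$ with $t_x\in I$ {\em high} if $t_z>f(t_x)$, and {\em low} if $t_z<g(t_x)$. Each such point is high or low, and it is both exactly when it lies in the cell. So the number of points in the cell is
$$\#\text{high}+\#\text{low}-\#\{t\in B:t_x\in I\}.$$
If $f$ belongs to circle $i$, then $t$ is high iff it has a larger ordinate than $c_i$ and $d(t,c_i)>\rho_i$. Counting high points is therefore an orthogonal range query on the points above $c_i$, in the coordinates $(t_x,d(t,c_i))$. Low points are symmetric. Two planar range trees per center, with fractional cascading, give the stated bounds.

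(b) Only the cells bounded by the extra circle remain. It cannot bound a cell on both sides, so assume that it gives $f$ and that $g$ belongs to circle $j$. A point $t$ lies in the cell iff $t_x\in I$, $t_z$ is strictly between the ordinates of $s$ and $c_j$, $d(t,c_j)>\rho_j$, and $d(t,s)$ exceeds the extra radius. The first three conditions define a box in the coordinates $(t_x,t_z,d(t,c_j))$. For each $j$ we build a three-dimensional range tree in these coordinates, with a farthest-point Voronoi diagram for each canonical subset. It returns the point of the box farthest from $s$ in time $O(\log^4n)$. If $g=+\infty$, we use any $j$ and drop the conditions on $c_j$.
\qed\end{proof}

\begin{theorem}\label{t:diam}
Problem~\ref{p:diam} can be solved in expected time $O(kn\log(kn))$ for elevators and escalators, and $O(kn\log^{O(1)}(kn))$ for moving walkways.
\end{theorem}
\begin{proof}
For elevators and escalators, let $c_i$ be the exit of device $i$, and let $w_i(s)$ be the time from $s$ to $c_i$ through this device. For walkways, let the $c_i$ be the $2k$ endpoints and let $w_i(s)=\dtime(s,c_i)$. The latter values are found by Dijkstra's algorithm. Each step needs the minimum of $\dtime(s,p)+d(p,q)$ over settled $p$ and unsettled $q$, while the $k$ walkway edges are kept in a heap. As in~\cite{CJ15}, this minimum is an additively weighted bichromatic closest pair, which can be maintained in polylogarithmic amortized expected time per update~\cite{KMRSS}. So all $w_i(s)$ are obtained in expected time $O(k\log^{O(1)}k)$ per source.

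All destinations are within time $y$ of $s$ iff they are covered by the disks with centers $c_i$ and radii $y-w_i(s)$. For walkways we add the disk of radius $y$ around $s$. Lemma~\ref{l:cover} decides this.

We turn the test into an optimization in the usual way~\cite{Chan99}. Process the sources in random order, and let $y$ be the largest travel time found so far. When the test fails for a source, update $y$ by brute force in time $O(kn)$. The $j$th source fails with probability at most $1/j$, so the expected number of updates is $O(\log n)$.
\qed\end{proof}

\begin{remark}
For walkways of unrestricted speed, time $O((kn)^{1-\delta})$ with $\delta>0$ would refute the Strong ETH. Place the vertices of a connected graph far apart. For each edge, add two new points at distance $1$, far from everything else, and join them to the two ends of the edge by walkways of infinite speed. Travel times between vertices then equal graph distances, and the lower bound of~\cite{RVW13} for the diameter of sparse graphs applies.
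\end{remark}

\section{Locating $k$ elevators}
\label{sec:loc}

\begin{prob}\label{p:loc}
Given $R$, $B$ and $k$, find a set $E$ of at most $k$ points attaining
$$\OPT_k=\min_{|E|\le k}\ \max_{r\in R,\,b\in B}\ \min_{e\in E}\ d(r,e)+d(e,b).$$
\end{prob}

Let $\Delta$ be the largest red--blue distance, so that $\OPT_k\ge\Delta$. For $y\ge\Delta$, the elevators that serve the pair $(r,b)$ in time $y$ form a filled ellipse with foci $r,b$ and major axis $y$. We have to pierce these $n^2$ ellipses with $k$ points.

\subsection{Exact location}

\begin{theorem}\label{t:exact}
Problem~\ref{p:loc} can be solved in time $n^{4k+O(1)}$.
\end{theorem}
\begin{proof}
Assume $k\le n$. By Helly's theorem, $\OPT_k$ is the least $y$ at which the ellipses of some three pairs, not necessarily distinct, have a common point. This gives $O(n^6)$ candidate values. Again by Helly's theorem, the lexicographically smallest common point of a family of ellipses is determined by at most two of them. So for each value there are $O(n^4)$ candidate elevators, and we try all sets of at most $k$ candidates.
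\qed\end{proof}

\subsection{An approximation scheme}

Choose $r_0\in R$ and $b_0\in B$, and let $\Delta_0$ be the largest length of a red--blue pair that contains $r_0$ or $b_0$. Then $\Delta_0\le\Delta\le3\Delta_0$, and all points lie in the square $\Sigma$ of side $4\Delta_0$ centered at $r_0$. We assume $\Delta_0>0$ and $0<\eps\le1/2$. The first observation is that few elevators make every detour negligible.

\begin{lemma}\label{l:net}
In time $O(n+\eps^{-1/2})$ we can find $O(\eps^{-1/2})$ elevators whose travel time diameter is at most $(1+\eps)\Delta$.
\end{lemma}
\begin{proof}
Take the square of side $7\Delta_0$ concentric with $\Sigma$, and draw in it horizontal and vertical lines with spacing $\Delta_0/3$. Place elevators along these $O(1)$ lines with spacing at most $\Delta_0\sqrt\eps/4$.

For $y=(1+\eps)\Delta$, every ellipse has semi-minor axis at least $\frac12\sqrt{y^2-\Delta^2}\ge\Delta_0\sqrt\eps/2$. The middle half of its major axis lies in the larger square and has length at least $\Delta_0/2$. It therefore meets one of the lines, at a point $q$. By convexity, the ellipse contains the disk of radius $\Delta_0\sqrt\eps/4$ around $q$, and hence an elevator.
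\qed\end{proof}

\begin{theorem}\label{t:ptas}
A $(1+\eps)$-approximate solution of Problem~\ref{p:loc} can be found in time
$$O(n)+2^{O(\min\{k,\,\eps^{-1/2}\}\log(1/\eps))}.$$
\end{theorem}
\begin{proof}
If $k$ is at least the number of elevators in Lemma~\ref{l:net}, we return those. Otherwise $k=O(\eps^{-1/2})$. Lay a grid of spacing $g=\eps\Delta_0/20$ over $\Sigma$, round $R$ and $B$ to it, and remove duplicates. Return the set of at most $k$ grid points that is best for the rounded instance. This takes time $O(n)+\eps^{-O(k)}$.

Projection onto $\Sigma$ does not increase distances, so some optimal solution lies in $\Sigma$. Rounding the elevators changes each travel time by at most $2g$, and so does rounding the input. The returned solution thus has diameter at most $\OPT_k+6g\le(1+\eps)\OPT_k$.
\qed\end{proof}

\section{Lower bounds}
\label{sec:lb}

We use two consequences of ETH. Satisfiability of 3-CNF formulas with $N$ clauses cannot be decided in time $2^{o(N)}$~\cite{IPZ01}. The existence of an $h$-clique in a graph with $N$ vertices cannot be decided in time $f(h)N^{o(h)}$ for any computable $f$~\cite{CHKX06}.

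\subsection{From stabbing segments to locating elevators}

A very thin ellipse resembles a strip, and piercing strips with points is dual to stabbing vertical segments with lines. The difficulty is that $n$ pairs $(r_i,b_i)$ also create the unwanted pairs $(r_i,b_j)$ with $i\ne j$. We show that these pairs can be made harmless when the midpoints of the segments lie on a Lipschitz curve.

A {\em target} is a vertical segment $\{\xi_i\}\times[p_i-w_i,\,p_i+w_i]$. Let $\Xi,\Lambda\ge1\ge\mu>0$. A family of targets is {\em $(\Xi,\Lambda,\mu)$-regular} if, for all $i\ne j$,
$$|\xi_i|\le\Xi,\quad |p_i|\le\Lambda\Xi,\quad \mu\le w_i\le\Lambda,\quad |\xi_i-\xi_j|\ge1,\quad |p_i-p_j|\le\Lambda|\xi_i-\xi_j|.$$
A {\em weak solution} is a set of at most $k$ non-vertical lines that stab all targets after these are lengthened by $\mu$ at both ends. A {\em strong solution} is a set of at most $k$ lines such that:
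\begin{itemize}
\item they stab all targets after these are shortened by $\mu$ at both ends;
\item their slopes are at most $\Lambda$ and their intercepts at most $2\Lambda\Xi$ in absolute value;
\item for each $i$, they include a horizontal line with height in $[p_i-\Lambda,p_i]$ and a horizontal line with height in $[p_i,p_i+\Lambda]$.
\end{itemize}

\begin{lemma}\label{l:real}
From a regular family of $n$ targets we can construct in polynomial time a value $\eps=\Theta(\mu^4\Lambda^{-4}\Xi^{-2})$, a value $y$, and sets $R,B$ of at most $n$ points with integer coordinates of size $O(1/\eps)$, with the following properties. If there is a strong solution, then $\OPT_k\le y$. If there is no weak solution, then $\OPT_k>(1+2\eps)y$.
\end{lemma}
\begin{proof}
Let $L=100\Lambda^2\Xi/\mu$. Let $\theta_i=\arctan(\xi_i/\Xi)\in[-\pi/4,\pi/4]$, and put
$$\sigma_i=\sin\theta_i,\qquad u_i=(\cos\theta_i,\sin\theta_i),\qquad u_i^\perp=(-\sin\theta_i,\cos\theta_i).$$
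Let $p(\sigma)$ be the piecewise linear function interpolating the points $(\sigma_i,p_i)$. The derivative of $\sin\circ\arctan$ is at least $1/3$ on $[-1,1]$. Hence the $\sigma_i$ are at least $1/(3\Xi)$ apart, and $p$ is Lipschitz with constant $\Lambda'=3\Lambda\Xi$. Define
$$o_i=\int_{\sigma_1}^{\sigma_i}p(\sigma)\,d\sigma,\qquad c_i=o_iu_i+p_i\cos\theta_i\,u_i^\perp,\qquad \lambda_i=\sqrt{L^2-w_i^2\cos^2\theta_i},$$
and let $r_i=c_i+\lambda_iu_i$ and $b_i=c_i-\lambda_iu_i$.

To a point $e=(x,z)$ we associate the line $\ell_e(\xi)=z-x\xi/\Xi$. In the frame $(u_i,u_i^\perp)$ centered at $c_i$, the coordinates of $e$ are
$$t_i=e\cdot u_i-o_i,\qquad \zeta_i=(\ell_e(\xi_i)-p_i)\cos\theta_i.$$

Suppose that $k$ elevators have diameter at most $2\sqrt{L^2+\mu^2/2}$. For this major axis, the ellipse of $(r_i,b_i)$ has semi-minor axis
$$\sqrt{w_i^2\cos^2\theta_i+\mu^2/2}\le(w_i+\mu)\cos\theta_i.$$
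So some elevator $e$ satisfies $|\ell_e(\xi_i)-p_i|\le w_i+\mu$, and the lines $\ell_e$ form a weak solution.

Conversely, take the points $e$ associated with a strong solution. They have norm at most $3\Lambda\Xi$, and $|o_i|\le2\Lambda\Xi$, so $|t_i|\le5\Lambda\Xi$. We show that they serve every pair in time $2L$. If $\ell_e$ stabs the $i$th shortened target, then
$$\frac{t_i^2}{L^2}+\frac{\zeta_i^2}{w_i^2\cos^2\theta_i}\le\frac{\mu}{\Lambda}+\Big(1-\frac{\mu}{w_i}\Big)^2\le1,$$
so $e$ serves $(r_i,b_i)$.

Now let $i\ne j$. Since $\lambda_i-t_i\ge L/2$, we have
$$d(r_i,e)=\sqrt{(\lambda_i-t_i)^2+\zeta_i^2}\le L-t_i+\zeta_i^2/L,$$
and likewise $d(e,b_j)\le L+t_j+\zeta_j^2/L$. A horizontal line corresponds to a point $e=(0,z)$, for which $t_i=z\sigma_i-o_i$. For such a point,
\begin{equation}\label{e:cross}
d(r_i,e)+d(e,b_j)\le2L+\int_{\sigma_i}^{\sigma_j}(z-p(\sigma))\,d\sigma+\frac{(z-p_i)^2+(z-p_j)^2}{L}.
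\end{equation}
Let $I$ be the interval between $\sigma_i$ and $\sigma_j$. The extrema of $p$ on $I$ are among the $p_l$. If $\sigma_j<\sigma_i$, choose a horizontal line of the solution with $0\le z-\max_Ip\le\Lambda$. Otherwise choose one with $0\le\min_Ip-z\le\Lambda$. In both cases the integral in~(\ref{e:cross}) equals $-\int_If$, where $f=|z-p|$.

Let $\phi$ be the larger of the values of $f$ at the ends of $I$. As $\min_If\le\Lambda\le\Lambda'|I|$, we have $\phi\le2\Lambda'|I|$. Thus $I$ contains an interval of length $\phi/(2\Lambda')$ on which $f\ge\phi/2$. Therefore
$$\int_If\ge\frac{\phi^2}{12\Lambda\Xi}\ge\frac{2\phi^2}{L},$$
and the right side of~(\ref{e:cross}) is at most $2L$.

The two thresholds differ by a factor of at least $1+\mu^2/(5L^2)$. Let $\eps=\mu^2/(20L^2)$. Round the points to a grid whose spacing is a small constant times $\eps L$, and rescale. This leaves a factor of at least $1+2\eps$.
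\qed\end{proof}

In particular, a $(1+\eps)$-approximation algorithm distinguishes families with a strong solution from families without a weak one. In both reductions below we fix $k$ {\em guide lines} and force every weak solution to have one line close to each of them. The {\em offset} of this line is its height above its guide at $\xi=0$.

\subsection{The dependence on $k$}
\label{sec:lbk}

\begin{theorem}\label{t:lbk}
Problem~\ref{p:loc} is strongly NP-hard, and W[1]-hard with parameter $k$. Under ETH, it has no exact algorithm with running time $f(k)n^{o(k)}$, and no $(1+\eps)$-approximation algorithm with running time $f(k)(n/\eps)^{o(k)}$, for any computable $f$.
\end{theorem}
\begin{proof}
We are given a graph with vertices $1,\dots,N$ and seek a clique of size $h$, where $3\le h\le N$. Let
$$k=2h+2,\quad J=k(k+1),\quad M=7JN,\quad W=4M,\quad \Gamma=10hW,\quad F=1000hN,$$
and let $\mu=1/50$. A {\em label} is an integer in $[-M,M]$. Labels outside $\{1,\dots,N\}$ are regarded as isolated vertices, and no label is adjacent to itself.

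For $1\le i\le h$ let $g_i(\xi)=\Gamma(i^2-i\xi)$. The guides are the $2h$ lines $g_i^\pm(\xi)=g_i(\xi)\pm W\xi$ and two horizontal lines at heights $\pm Y$. The number $Y$ is polynomial in $N$, and so large that these two lines stay at distance more than $M+1$ above and below all targets except their own anchors. There are three kinds of targets.

\paragraph{Anchors.} Each guide receives $k+1$ of the abscissas $F,2F,\dots,JF$, with no abscissa used twice. At each of them we center on the guide a target of half-length $2N$.

In a weak solution, some line stabs two anchors of a given guide. Its slope then differs from that of the guide by at most $6N/F$. On the interval $[-2,2h+1]$, its deviation from the guide is therefore at most $3N+(6N/F)(JF+2)\le M$, and this deviation is within $1/50$ of its offset. No line can be this close to two guides, since their slopes differ by at least $W$ or they are the two horizontal ones. So lines and guides are in bijection. Let $x_i$ and $x_i'$ be the offsets for $g_i^+$ and $g_i^-$.

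We describe the other targets by their effect on lines parallel to the guides, with offsets in $[-M,M]$.

\paragraph{Selection targets.} For each $i$ and each label $\alpha$, put a target at $\xi=-1$ with center $g_i(-1)+\alpha+\frac12$ and half-length $W-\frac14$. For $l\ne i$ we have $|g_l(-1)-g_i(-1)|\ge4\Gamma$, so only the two lines of index $i$ come near it. It is stabbed iff
\begin{equation}\label{e:sel}
x_i\ge\alpha+\tfrac34\quad\text{or}\quad x_i'\le\alpha+\tfrac14.
\end{equation}

\paragraph{Non-edge targets.} For $i<j$ and non-adjacent labels $\alpha,\alpha'$, the lines $g_i+\alpha$ and $g_j+\alpha'$ cross at
$$\xi^*=i+j+\frac{\alpha'-\alpha}{\Gamma(j-i)}\in[2,2h].$$
Center at the crossing a target of half-length $W\xi^*-\frac34$. For $l\ne i,j$ we have
$$|g_l(\xi^*)-g_i(\xi^*)|=\Gamma\,|l-i|\,|l+i-\xi^*|\ge\Gamma/2>4hW+2M+1,$$
so the lines of index $l$ miss it by more than $1$. It is stabbed iff
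\begin{equation}\label{e:edge}
x_i\le\alpha-\tfrac34\quad\text{or}\quad x_i'\ge\alpha+\tfrac34\quad\text{or}\quad x_j\le\alpha'-\tfrac34\quad\text{or}\quad x_j'\ge\alpha'+\tfrac34.
\end{equation}

Move each selection and non-edge target horizontally by at most $1/(100h\Gamma)$, so that all abscissas are at least $N^{-O(1)}$ apart. The relevant lines have slope at most $2h\Gamma$ in absolute value, so their heights at a target change by at most $1/50$. Together with the slope error and the margin $\mu$, this moves the thresholds in~(\ref{e:sel}) and~(\ref{e:edge}) by less than $1/8$. After a horizontal stretch by a polynomial factor, the family is $(\Xi,\Lambda,\mu)$-regular for some $\Xi=\Lambda=N^{O(1)}$ with $\Lambda\ge2Y$.

If $\alpha_1,\dots,\alpha_h$ is a clique, shift both $g_i^+$ and $g_i^-$ up by $\alpha_i$ and keep the horizontal guides. All conditions~(\ref{e:sel}) and~(\ref{e:edge}) hold with room $1/4$, and we obtain a strong solution.

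Conversely, given a weak solution, let $\alpha_i$ be an integer nearest to $x_i$. The first alternative of~(\ref{e:sel}) fails for $\alpha=\alpha_i$, so $x_i'\le\alpha_i+\frac38$. Also $x_i\ge\alpha_i-\frac12$. A non-edge target for $(i,j,\alpha_i,\alpha_j)$ would not be stabbed, so there is none, and the $\alpha_i$ form a clique.

Lemma~\ref{l:real} now gives an instance in which $n$, $1/\eps$ and the coordinates are $N^{O(1)}$, and $k=2h+2$.
\qed\end{proof}

\subsection{The dependence on $\eps$}

\begin{theorem}\label{t:lbeps}
Under ETH, there is no constant $c<1/2$ for which Problem~\ref{p:loc} has a $(1+\eps)$-approximation algorithm with running time $2^{O(\eps^{-c})}n^{O(1)}$.
\end{theorem}

By Lemma~\ref{l:real}, we need to encode a formula with $N$ clauses in a regular family whose width $\Xi$ is almost linear in $N$. The previous construction is far too wasteful. Its anchors alone need $k^2$ abscissas, and it relies on a large Lipschitz constant. We replace the anchors by a self-similar set that no line can follow, and we give the formula a structure that lets its targets be arranged along a Lipschitz curve.

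\begin{lemma}\label{l:comb}
For every $\delta\in(0,1/10)$ there is a constant $\beta$ such that the following holds for all large integers $\kappa$, with $T=\lceil\kappa^\delta\rceil$. In time $2^{O(\kappa^\delta\log\kappa)}$ we can find $\omega\in[\kappa,\kappa^{1+3\delta}]$ and, for each level $a\in\{0,\dots,\kappa-1\}$, a set of $T$ unit segments in $[0,\omega]\times\{a\}$, called {\em bars}, such that:
\begin{enumerate}
\item[(i)] two distinct bars at levels $a,a'$ have horizontal distance at least $\max\{1,|a-a'|/\beta\}$;
\item[(ii)] among any set of more than $T/4$ bars of one level, two have horizontal distance at least $\omega/8$;
\item[(iii)] a line that passes within vertical distance $\gamma=10^{-3}$ of bars of two different levels passes within this distance of at most $T/4$ bars.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $A=\lceil\log_2\beta\rceil$. For large $\beta$ there is a permutation $\pi$ of $\{0,\dots,\beta-1\}$ such that no line meets more than $A$ of the squares
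$$[2\pi(j),2\pi(j)+1]\times[j,j+1].$$
Indeed, a line meets $O(\beta)$ unit squares of the $2\beta\times\beta$ grid, and only $O(\beta^4)$ sets of squares arise in this way. For a random $\pi$, one such set contains $A$ chosen squares with probability at most $\binom{O(\beta)}{A}(\beta-A)^{-A}=(O(1)/A)^A=o(\beta^{-4})$. Fix such a $\pi$, with $\beta$ so large that $\log_2A/\log_2\beta\le\delta/3$. Let $m=\lceil\log_\beta\kappa\rceil$ and $\Omega=(2\beta)^m$. Then $\kappa\le\Omega\le2\beta\kappa^{1+\delta}$, and $A^m\le\kappa^{\delta/2}$ for large $\kappa$.

We first define a {\em pattern} with one bar per level. If $a=\sum_{j<m}a_j\beta^j$ in base $\beta$, the bar of level $a$ starts at abscissa $\sum_j2\pi(a_j)(2\beta)^j$. Consider the levels that share all digits in positions $j$ and above. Their bars, thickened vertically by $1/2$, lie in a box of width $(2\beta)^j$ and height $\beta^j$. Inside this box, the $\beta$ boxes of the next generation form an affine copy of the squares above. Hence a line meets at most $A^m$ thickened bars of the pattern. Moreover, if $j$ is the highest position in which $a$ and $a'$ differ, their bars have horizontal distance at least $(2\beta)^j\ge\max\{1,|a-a'|/\beta\}$.

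Let $\omega=3T\Omega$, and divide $[0,\omega]$ into $T$ slots of length $3\Omega$. In each slot put a copy of the pattern, shifted from the left end of the slot by an independent random integer in $[0,\Omega)$. Different copies are at distance at least $\Omega\ge\kappa$, which gives (i). Each slot has one bar of each level, which gives (ii) once $T\ge16$.

For (iii), consider the {\em test lines}. These are the lines whose heights at $0$ and at $\omega$ are multiples of $\gamma$, are at most $3\kappa\omega$ in absolute value, and differ by at least $1/2$. There are $\kappa^{O(1)}$ of them. By (i), a line as in (iii) has slope at most $\kappa$ in absolute value, so it stays within $\gamma$ of a test line on $[0,\omega]$. It therefore suffices that each test line pass within $2\gamma$ of at most $T/4$ bars.

Fix a test line whose two end heights differ by $V\ge1/2$. Let $I_a\subseteq[0,\omega]$ be the interval on which it is within $2\gamma$ of level $a$. Each $I_a$ has length at most $4\gamma\omega/V$, and at most $V+4\gamma+1\le4V$ of them are nonempty. Thus $\sum_a|I_a|\le16\gamma\omega$. The bar of level $a$ in a slot $O$ lies over a point of $I_a$ with probability at most $(|I_a\cap O|+2)/\Omega$. The expected number of bars near the test line is therefore at most
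$$\frac{16\gamma\omega+2\kappa T}{\Omega}\le(48\gamma+2^{1-m})\,T\le T/8.$$
The slots contribute independent amounts, each at most $A^m$. By the Chernoff bound, the total exceeds $T/4$ with probability at most $\exp(-T/(24A^m))\le\exp(-\kappa^{\delta/2}/24)$. A union bound shows that good shifts exist. We find them by checking all $\Omega^T$ choices against all test lines.
\qed\end{proof}

We next consider formulas whose variables $X_{U,i}$ are arranged in {\em blocks} $U$, each indexed by $0\le i<S$. A {\em type} consists of three distinct blocks $U_1,U_2,U_3$, three shifts $s_1,s_2,s_3\in(-S,S)$ and three signs. The clause of this type with {\em index} $i\in[0,S)$ consists of the variables $X_{U_j,i+s_j}$ with these signs.

\begin{lemma}\label{l:sat}
A 3-CNF formula with $N$ clauses can be transformed in polynomial time into an equisatisfiable one with $S=\Theta(N)$ that uses at most $q$ blocks and at most $q$ types, where $q=O(\log N)$.
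\end{lemma}
\begin{proof}
Let $S\ge3N$ be the smallest such power of two. In block $0$, let index $jN+i$ represent the $j$th variable occurrence of clause $i$, for $0\le j<3$ and $0\le i<N$. Take a permutation of the indices whose cycles are the sets of occurrences of each variable, and which fixes the unused indices.

By Bene\v s's theorem~\cite{Benes64}, this permutation is a product of $2\log_2S-1$ permutations, each of which changes only one prescribed bit of an index, and the factors can be found in polynomial time. Insert a new block between any two consecutive factors, and let each factor impose equalities between the block before it and the block after it. The chain starts and ends at block $0$, so all occurrences of a variable are forced to agree. Each factor uses only three shifts, namely $0$ and $\pm2^j$ for one $j$.

By further equalities, copy the three occurrences of clause $i$ to index $i$ of three new blocks, and write the original clause there. This needs eight types. Finally, express each equality $X=X'$ by the four clauses $X\vee\neg X'\vee\pm X''$ and $\neg X\vee X'\vee\pm X''$, where $X''$ has the same index as $X$ in one more block. The equalities have $O(\log N)$ combinations of blocks and shift, and each combination needs four types.
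\qed\end{proof}

\begin{proof}[of Theorem~\ref{t:lbeps}]
Fix a small $\delta>0$ and take a formula as in Lemma~\ref{l:sat}, with $N$ large. Number its blocks from $0$ and its types from $1$. Put
$$Q=32S,\quad \kappa_0=Qq(q+1),\quad D=4q(q+1),\quad G=200D,\quad \xi_0=(D+1)\kappa_0.$$
The guides are the {\em oblique} lines
$$V_c:\ z=\frac{\xi+Dc}{D+1}\qquad(0\le c<\kappa_0,\ c\equiv0\bmod4)$$
and the {\em horizontal} lines
$$H_a:\ z=a\qquad(0\le a\le\kappa_1,\ a\equiv0\text{ or }1\bmod4),$$
where $\kappa_1$ is defined below. Let $k$ be the number of guides. Note that $V_c$ reaches height $a$ at abscissa $a+D(a-c)$.

\paragraph{Zones.} The {\em clause zone} is the interval $[-\xi_0,\xi_0]$. For the {\em oblique zone}, apply Lemma~\ref{l:comb} with $\kappa_0$ levels. Map the result by the affine transformation that sends $(u,c)$ to the point of abscissa $\xi=2\xi_0+Gu$ and height $(\xi+Dc)/(D+1)$. The bars of level $c$ then lie on $V_c$. Let $\kappa_1$ be the least multiple of $4$ that exceeds the heights of all oblique guides in this zone.

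The {\em horizontal zone} starts at distance $\kappa_1$ to the right of the oblique zone. There we apply Lemma~\ref{l:comb} with $\kappa_1+1$ levels and stretch the result horizontally by $G$. Let $\Xi$ be the right end of this zone. The oblique and horizontal zones both have length at least $G\kappa_0$. Since $\kappa_0=O(N\log^2N)$ and $G=O(\log^2N)$, we have $\kappa_1=N^{1+O(\delta)}$ and $\Xi=N^{1+O(\delta)}$. Set
$$\mu=10^{-4}\,G\kappa_0/\Xi,\qquad\text{so that}\qquad N^{-O(\delta)}\le\mu\le10^{-4}.$$

\paragraph{Anchors.} On every bar that lies on a guide of its own zone, we center one target of half-length $4\mu$. We choose its center at vertical distance at least $1/2$ from all other guides. This is possible because a bar has width $G$. A bar on $V_c$ contains a point of half-integer height. On $H_a$, the crossings with the oblique guides lie in an arithmetic progression of step $4D$, and we take a point midway between two terms.

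\paragraph{Literal targets.} The variable $X_{U,i}$ is represented by $V_c$ with $c=QU+4i$. The clause of type $\tau$ and index $i$ is represented by $H_a$ and $H_{a+1}$ with $a=Qq\tau+4i$. For its $j$th literal, $j=1,2,3$, let $g=a+j-2$, and create a target with vertical extent $[g+2\mu,\,g+1-2\mu]$. Let $V_c$ represent the variable of the literal. The abscissa of the target is the one at which $V_c$ reaches height $a'$, where $a'=g$ for a positive literal and $a'=g+1$ for a negative one. As $0\le a',c\le\kappa_0$, the target lies in the clause zone.

\paragraph{Regularity.} We check that the family is $(\Xi,\Lambda,\mu)$-regular for $\Lambda=\beta+4$. All centers have heights in $[0,\kappa_1]$, so only the two conditions on pairs need attention.

For a literal target of type $\tau$ whose variable is in block $U$ with shift $s$,
$$a'-c=Q(q\tau-U)-4s+(a'-a),\qquad a'-a\in\{-1,0,1,2\}.$$
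The blocks of a type are distinct, so this quantity depends only on $(\tau,U)$. For two targets with the same $(\tau,U)$, the abscissas $a'+D(a'-c)$ differ exactly as much as the heights, namely by a nonzero multiple of $4$. For different pairs $(\tau,U)$, the values $a'-c$ differ by at least $Q-8S-3\ge Q/2$. The abscissas then differ by at least $DQ/2-\kappa_0=\kappa_0$, and the heights by at most $\kappa_0$.

Two anchors of the same zone are covered by part (i) of Lemma~\ref{l:comb}. An anchor of the oblique zone at abscissa $\xi$ has height at most $\xi/2$, and it is at horizontal distance at least $\xi/2\ge\kappa_0$ from the clause zone. Finally, the horizontal zone is at distance at least $\kappa_1$ from the other two.

\paragraph{A satisfying assignment gives a strong solution.} Shift the guide of each true variable up by $3\mu$, and that of each false variable down by $3\mu$. This stabs the shortened targets of all true literals. The three targets of a clause lie in the gaps $(a-1,a)$, $(a,a+1)$ and $(a+1,a+2)$. By shifting $H_a$ and $H_{a+1}$ up or down by $3\mu$, we can stab any two of them, so we stab those of the false literals. The other guides, including $H_0$ and $H_{\kappa_1}$, stay in place. All shortened anchors are stabbed, and consecutive horizontal lines are at most $4$ apart. So this is a strong solution.

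\paragraph{A weak solution gives a satisfying assignment.} From now on all targets are lengthened by $\mu$. Give the anchors of each guide equal weights summing to $1$. Say that a line is {\em attached} to a guide if it stabs anchors of this guide of total weight more than $1/4$. A lengthened anchor has half-length $5\mu$, which is at most $10\mu\le\gamma$ in the coordinates of Lemma~\ref{l:comb}. By part (iii) of that lemma, an unattached line stabs weight at most $1/4$ in each of the two zones.

By part (ii), the slope of an attached line differs from that of its guide by at most $80\mu/(G\kappa_0)$. This has two consequences.
\begin{enumerate}
\item On $[-\Xi,\Xi]$, the line is within $5\mu+160\mu\Xi/(G\kappa_0)<1/10$ of its guide. In particular it stabs no anchor of another guide.
\item In the clause zone, its deviation from the guide differs from its offset by at most $80\mu\xi_0/(G\kappa_0)<\mu$.
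\end{enumerate}
So an attached line stabs weight at most $1$, and an unattached line at most $1/2$. The total weight is $k$. Hence all $k$ lines are attached, and every guide has exactly one of them.

Declare a variable true if its line has positive offset. The target of a literal extends from $g+\mu$ to $g+1-\mu$. Every guide other than $H_g$, $H_{g+1}$ and the guide of its variable is at vertical distance at least $1$ from it, so the lines of those guides miss it. By the second consequence, a line that stabs it has positive offset if its guide passes below the target, and negative offset if its guide passes above.

Levels $a-1$ and $a+2$ carry no horizontal guide, and each of the lines of $H_a$ and $H_{a+1}$ stabs at most one of the three targets of the clause. So one of these targets is stabbed by the line of its variable, and the corresponding literal is true.

\paragraph{Running time.} The construction takes time $2^{N^{O(\delta)}}$. Lemma~\ref{l:real} gives an instance with $n=N^{O(1)}$ and $1/\eps=O(\Xi^2/\mu^4)=N^{2+O(\delta)}$. If $c<1/2$ and $\delta$ is small enough, then $\eps^{-c}=o(N)$. An algorithm as in the statement would then decide satisfiability in time $2^{o(N)}$.
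\qed\end{proof}

\section{Escalators and moving walkways}
\label{sec:walk}

\subsection{Escalators}

An elevator is an escalator of length zero. Conversely, replacing an escalator by an elevator at its entrance multiplies travel times by at most $v$. For $v=1+\eps/2$, the gap in Lemma~\ref{l:real} therefore survives. So Theorems~\ref{t:lbk} and~\ref{t:lbeps} also hold for the location of $k$ escalators whose speed is part of the input.

\subsection{Moving walkways}

\begin{prob}\label{p:walk}
Given a set $P$ of $n$ points, an integer $k$ and a speed $v>1$, locate at most $k$ moving walkways so as to minimize the travel time diameter of $P$.
\end{prob}

\begin{theorem}
For every $k$ and $0<\eps\le1/2$, a $(1+\eps)$-approximate solution of Problem~\ref{p:walk} can be found in time $O(n)+2^{O((v/\eps)^4\log(v/\eps))}$.
\end{theorem}
\begin{proof}
Let $\Delta$ be the Euclidean diameter of $P$. The optimum is at least $\Delta/v$. Let $\Delta_0\in[\Delta/2,\Delta]$ be the largest distance from a fixed point of $P$, and let $\Sigma$ be the square of side $2\Delta_0$ centered at that point. Lay a grid of spacing $g=\eps\Delta_0/(20v)$ over $\Sigma$, and keep one point of $P$ in each nonempty cell. For any set of walkways, passing to these $O((v/\eps)^2)$ representatives changes the diameter by at most $4g$.

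If $k$ walkways suffice to join all pairs of representatives, doing so gives diameter at most $\Delta/v+4g$. Otherwise $k=O((v/\eps)^4)$. By projection, some optimal solution has all its endpoints in $\Sigma$. Rounding them to a grid of spacing $g/k$ adds at most $4g$ to a travel time, because a quickest trip uses each walkway at most once. We try all $(kv/\eps)^{O(k)}$ solutions on this finer grid and return the best one for the representatives. The error is at most $8g\le\eps\Delta/v$.
\qed\end{proof}

Unlike the number of devices, the speed cannot be removed from the exponent.

\begin{theorem}
When $v$ is part of the input, it is NP-hard to approximate Problem~\ref{p:walk} within a factor $1.4$.
\end{theorem}
\begin{proof}
We show that such an algorithm would approximate planar $k$-center within a factor $1.81$, which is NP-hard~\cite{FG88}. Let $P_0$ be an instance with optimal radius $\rho>0$. Starting from a $2$-approximation of $\rho$ and trying a constant number of scalings, we may assume $0.999\le\rho\le1$. Let $\Delta$ be an upper bound on the diameter of $P_0$, and let $v=1000(\Delta+1)$. Obtain $P$ by adding a point $s$ at distance $v$ from some point of $P_0$.

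Take optimal centers $c_1,\dots,c_k$ in the convex hull of $P_0$, and join $c_1$ to $s$ and to each other center. These $k$ walkways give diameter at most $2+2\Delta/v\le2.002$. The algorithm therefore returns walkways with diameter at most $2.803$.

For each returned walkway, keep the endpoint with the larger travel time from $s$. A quickest trip from $s$ to a point $t\in P_0$ must use a walkway, since $d(s,t)>3$. It leaves its last walkway at a kept endpoint $c$, with $d(c,t)\le3$. Reaching $c$ takes time at least $d(s,c)/v\ge(v-\Delta-3)/v\ge0.997$. Hence $d(c,t)\le1.806<1.81\rho$, and the kept endpoints are the required centers.
\qed\end{proof}

\begin{remark}
For walkways our bounds are not tight. The constructions of Section~\ref{sec:lb} rely on every trip having to use a device, and they do not apply when customers may walk directly. We leave open whether the exact location of $k$ walkways requires time $n^{\Omega(k)}$, and what the best dependence on $\eps$ is for a fixed speed.
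\end{remark}

\end{document}
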